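# Critical random matrices and the level-spacing tail: The role of symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large spectral gaps are studied in the circular form of the critical ultrametric ensemble, for the orthogonal, unitary and symplectic classes. We prove that the spacing distribution has an exponential tail at every coupling $g$, with a rate $\kappa$ of order $1+g$ uniformly in the system size. For large $g$ we obtain the level compressibility $\chi$ and show that $\kappa\chi$ lies between two positive constants. In a joint limit of large coupling and size, the three rates are in the ratio $1:2:4$. Neither the tail nor the linear term of the spectral rigidity is then independent of the symmetry, but the product $\kappa\chi$ is.

---

At an Anderson transition the energy levels follow neither Wigner-Dyson nor Poisson statistics [1,2]. Hofstetter [3] compared the orthogonal, unitary and symplectic transitions in three dimensions ($\beta=1,2,4$). He found numerically the same exponent $\nu$, the same large $s$ behaviour of the spacing distribution $P(s)$, and the same linear term in the Dyson-Mehta statistic $\Delta_3(L)$, and he proposed a single "super" universality class. Later simulations separated the exponents, giving $\nu\simeq1.57$, $1.44$ and $1.375$ [4]. The tail is less well understood. Altshuler *et al.* [5] argued that $\ln P(s)\simeq-\kappa s$, with $\kappa$ of the order of the inverse compressibility $1/\chi$, whereas Aronov, Kravtsov and Lerner [6] predicted a faster decay. Simulations favour the exponential [7], with $\kappa\simeq1.9$, $1.8$ and $1.7$ in the three classes [8]. Analytically, exponential tails have been obtained in ensembles with an explicit joint law of the levels [9]. The closest such work is that of Nishigaki [8], who treated all three classes with a deformed sine kernel and found $\kappa\chi\simeq1/2$ for weak deformation. No such law is available for the critical ensembles defined by independent random hopping, namely the power-law band matrices [10] and their hierarchical analogue, the ultrametric ensemble [11]. For the latter, von Soosten and Warzel [12] proved Poisson statistics on the localised side, up to but excluding the critical point.

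In this paper we work at the critical point of the ultrametric ensemble, mainly in its circular (Floquet) form, which needs no unfolding. We prove the exponential tail at all couplings with the order of $\kappa$ proposed in [5], and we compare the three classes. To our knowledge this has not been done for a critical ensemble with independent hopping. We prove nothing about the cubic lattice or about $\nu$.

The system has $N$ sites, with $N$ a power of two, grouped into nested dyadic blocks of sizes $n=2,4,\dots,N$. For a coupling $g>0$ put
$$\sigma_n^2=g/n^2,\qquad \tau_n=g/2n .$$
Each block carries an independent Brownian motion $X$ in the real symmetric, Hermitian or quaternion self-dual matrices. Its variance per unit time is $1$ off the diagonal and $2/\beta$ on it. Let $T_n$ be block diagonal, each block of size $n$ being the value at $t=1$ of the solution of $dT=i\sigma_n\,dX\circ T$, $T(0)=1$, with $\sigma_n$ replaced by $\sigma_n/2$ for $\beta=1,4$. Let $D={\rm diag}(e^{i\alpha_x})$ contain independent uniform phases. The ensemble is
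$$U=T_N\cdots T_2D\quad(\beta=2),\qquad U=W^{R}W,\ \ W=T_N\cdots T_2D^{1/2}\quad(\beta=1,4),\tag{1}$$
where $R$ is the transpose or the quaternion dual. Kramers pairs are counted once. The ratio of the hopping $\sigma_n$ to the level spacing of a block is the same on every scale, which is the condition for criticality [11]. The coupling $g$ plays the role of the conductance.

The spectrum is built in stages. At stage $n$ each block starts from the union of the spectra of its two independent halves. For $0\le t\le1$ its eigenphases then follow Dyson's Brownian motion [13],
$$d\theta_i=\sigma_n\sqrt{2/\beta}\,db_i+\frac{\sigma_n^2}{2}\sum_{j\ne i}\cot\frac{\theta_i-\theta_j}{2}\,dt ,\tag{2}$$
which has a unique solution without collisions for $\beta\ge1$ [14].

Let $E_\beta(s)=e^{-J_\beta(s)}$ be the probability that the arc $[-a,a]$, $a=\pi s/N$, contains no eigenphase, so that $P=E''$. Because the scale invariance is discrete, we define the decay rate as an average over one octave,
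$$\kappa_\beta(s)=\frac1{\ln2}\int_s^{2s}\frac{J_\beta(s')}{s'}\,\frac{ds'}{s'} .$$
For a block of size $n$ we write
$$k_j(z)=\cot\frac{\theta_j-z}{2},\qquad m(z)=\frac1n\sum_jk_j(z),\qquad u=m-i .$$
Then ${\rm Im}\,m(i\eta)$ is the level density smoothed over a width $\eta$. The compressibility $\chi_\beta(\eta)$ is its variance in the whole system, divided by the value for $N$ independent phases. A constant $\chi$ corresponds to the linear term $\chi L/15$ in $\Delta_3(L)$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, "large $g$" means $g\ge C$, and $\|\cdot\|_p$ is the $L^p$ norm over the ensemble. We prove three statements.

**(A)** *For every $g>0$, every $N$, $\beta=1,2,4$ and $1+g\le s\le cN$,*
$$c(1+g)s\le J_\beta(s)\le C(1+g)s .\tag{3}$$
*For $2(1+g)\le s\le cN$ the same bounds hold for $-\ln\int_s^\infty P(s')\,ds'$.*

**(B)** *For large $g$ and $1+g\le s\le cN$,*
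$$\kappa_\beta(s)=\beta\,\kappa_1(s)\,[1+O(\omega)],\qquad \omega=(N^2/gs^2)^{1/3}.\tag{4}$$

**(C)** *For large $g$ and $g/N\le\eta\le1$,*
$$\chi_\beta(\eta)=\frac{\Xi}{\beta g}\,[1+O(1/g)],\qquad \Xi=(e^{2\eta}-1)\sum_{n=2,4,\dots,N}\tau_n\left[\frac1{\sinh^{2}h_n}-\frac1{\sinh^{2}(h_n+\tau_n)}\right],\tag{5}$$
*where $h_n=\eta+\tau_n-\tau_N$. Moreover $c\le\Xi\le C$.*

Two preliminary tools are needed. The first is spectral averaging [15], used as a size-bias coupling [16]. At any time, the matrix of a block is conjugate to $DS$ with $S$ independent of $D$. When one phase $\alpha_x$ makes a full turn, the eigenphases advance with velocities $|\psi_j(x)|^2$ and together sweep the circle once. The spectra at any two values of $\alpha_x$ interlace. This remains true for $\beta=4$: the diagonal $2\times2$ block of a self-dual resolvent is a scalar, so the variation consists of two copies of one rank-one problem. Let $U^{x,\theta}$ be the matrix with $\alpha_x$ tuned so that $\theta$ is an eigenphase. Changing variables from $\alpha_x$ to $\theta$ and using $\sum_x|\psi_j(x)|^2=1$ gives
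$$\Big\langle\sum_jG(\theta_j,U)\Big\rangle=\sum_x\int\frac{d\theta}{2\pi}\,\big\langle G(\theta,U^{x,\theta})\big\rangle .\tag{6}$$

If $Y$ counts the levels in an arc with $\langle Y\rangle=s$, interlacing gives $Y(U^{x,\theta})\le Y(U)+1$. Hence $\langle Ye^{\lambda Y}\rangle\ge se^{\lambda}\langle e^{\lambda Y}\rangle$ for $\lambda<0$. Dividing by $\langle e^{\lambda Y}\rangle$ and integrating over $\lambda<0$ yields
$$J_\beta(s)\ge s .\tag{7}$$

For a real statistic $Y=\sum_jf(\theta_j)$, tuning a phase changes $Y$ by at most $f_1=\int|f'|$. With $f_0=n\int|f|/2\pi$, Eq. (6) gives
$$|\langle(Y-\langle Y\rangle)e^{\lambda Y}\rangle|\le f_0(e^{|\lambda|f_1}-1)\langle e^{\lambda Y}\rangle .$$
Thus $\ln\langle e^{\lambda(Y-\langle Y\rangle)}\rangle\le f_0f_1\lambda^2$ for $|\lambda|\le1/f_1$, and $\|Y-\langle Y\rangle\|_p\le Cp(\sqrt{f_0f_1}+f_1)$. With primes denoting $\partial_z$, we have $k'=(1+k^2)/2$ and, for ${\rm Im}\,z=\eta>0$,
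$${\rm Im}\,k=\frac{\sinh\eta}{\cosh\eta-\cos(\theta-{\rm Re}\,z)},\qquad |k'|=\frac{{\rm Im}\,k}{\sinh\eta}\le\frac2{\eta^2},\qquad |k''|\le\frac{2\,{\rm Im}\,k}{\eta^2}.\tag{8}$$
The real and imaginary parts of $m'$ therefore have mean zero, $f_0\le1/\eta$ and $f_1\le C/n\eta^2$. Integrating $m'$ from $z$ to $i\infty$, where $m=i$, we obtain for every block at every time
$$\|u(z)\|_p\le Cp\,[(n\eta)^{-1/2}+(n\eta)^{-1}],\qquad p\ge1.\tag{9}$$

The second tool is the equation of motion of $m$. We drop the index $n$ when the stage is fixed. Itô's formula and the identity $(k_i-k_j)\cot\frac{\theta_i-\theta_j}2=-(1+k_ik_j)$ give
$$dm=\tau mm'\,dt+\sigma^2\Big(\frac1\beta-\frac12\Big)m''\,dt-\frac\sigma n\sqrt{\frac2\beta}\sum_jk_j'\,db_j .\tag{10}$$
The first term disappears along a characteristic $\dot z_t=-\tau m_t(z_t)$, a device used for local laws in [17].

We begin with the upper bound on $J_\beta$ in (3), which excludes any decay faster than exponential. The gap will be opened independently in all blocks of one size. We first show that it then survives the later stages.

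Let ${\cal G}(a,A,F)$ be the set of spectra with no eigenphase in $[-a,a]$ and with $|m|\le A$, $m'\le F$ on this arc. The union of two such spectra of equal size is again in ${\cal G}(a,A,F)$. Suppose a block starts its stage in this set, with $\tau F\le c$. We claim that with probability at least $1/2$ it ends in ${\cal G}(a-\tau\tilde A,\tilde A,\tilde F)$, provided $a>\tau\tilde A$, where
$$\tilde F=F(1+C\sqrt{\tau F}),\qquad \tilde A=A+C\sqrt{\tau F}\sqrt{F/n}.\tag{11}$$

To see this, follow the two real characteristics starting at $\pm a$, and stop if $m'$ reaches $2F$ on either. Until then no eigenphase can meet them. For real $z$ we have $k'>0$, $k''^2\le2k'^3$ and $|k'''|\le3k'^2$, and also $\sum_jk_j'^{\,q}\le(nm')^q$ for $q\ge1$. By (10), $m'_t(z_t)$ has drift at most $4\tau m'^2$ and quadratic variation rate at most $8\tau m'^3$. For $m_t(z_t)$ the corresponding bounds are $\sqrt2\,\tau m'^{3/2}n^{-1/2}$ and $4\tau m'^2/n$. Doob's inequality shows that, with probability at least $1/2$, we have $m'\le\tilde F<2F$ and $|m|\le\tilde A$ on both characteristics up to $t=1$. Each then moves by at most $\tau\tilde A$, and the arc between them stays empty. On an empty arc $m$ is increasing and $m'$ is convex, so the bounds extend to the interior. This proves the claim.

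Now fix a constant $A_0$. Suppose the blocks of size $n_0$ start in ${\cal G}(2a,A_0,A_0/a)$, with $n_0a\ge1/8$ and $g/n_0a\le c_1$, where $c_1$ is small depending on $A_0$. Since $\tau_n$ halves at each stage, the changes in (11) form geometric series. If every block succeeds, then $F\le2A_0/a$ and $A\le2A_0$ throughout, and the final half-width is at least $2a-4A_0\tau_{n_0}\ge a$. There are fewer than $N/n_0$ blocks larger than $n_0$, so these later stages together cost at most a factor $2^{-N/n_0}$ in probability.

It remains to prepare stage $n_0$. Assume $a\le1/16$. Given a spectrum $\theta$ in $(-\pi,\pi]$, define $\tilde\theta$ by sending each point with $|\theta_j|<4a$ to $3a\,{\rm sgn}\,\theta_j+\theta_j/4$. This preserves the order and empties $[-3a,3a]$. For real $|x|\le2a$,
$$|\tilde k_j(x)-k_j(ia)|+a\,\tilde k_j'(x)\le\frac{Ca}{\theta_j^2+a^2}\le C\,{\rm Im}\,k_j(ia),$$
and the number of points moved is at most $Cn_0a\,{\rm Im}\,m(ia)$. When $n_0a\ge1/8$, Eq. (9) gives $|m(ia)|\le C$ with probability at least $3/4$. On this event
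$$\tilde\theta\in{\cal G}(2a,A_0,A_0/a),\qquad |\tilde\theta-\theta|^2\le Cn_0a^3,\tag{12}$$
with an absolute $A_0$ and the Euclidean norm. If $[-3a,3a]$ is already empty, the same estimate puts $\theta$ itself in this set.

For $g\le g_0=c_1/8$, choose $n_0$ with $1/8\le n_0a<1/4$. The mean number of levels of a block in $[-3a,3a]$ is then below $1/4$. Each block starts in the required set with probability at least $1/2$, so $E_\beta(s)\ge2^{-3N/n_0}\ge e^{-Cs}$.

For $g>g_0$, choose $n_0$ with $Kg\le n_0a<2Kg$, where $K=1/g_0$. This is possible for $s\ge Kg$. We use Wang's Harnack inequality [18]: for any set $\cal A$ of final states of (2),
$${\Pr}_\theta({\cal A})\ge{\Pr}_{\tilde\theta}({\cal A})^2\exp\big(-\beta|\tilde\theta-\theta|^2/2\sigma^2\big).\tag{13}$$
For its proof, drive both solutions with the same noise, and push the first towards the second at speed $|\tilde\theta-\theta|$. The drift in (2) is minus the gradient of a convex function of the ordered phases, so they meet by $t=1$. Girsanov's theorem and the Cauchy-Schwarz inequality give (13).

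By (11)–(13), each block ends stage $n_0$ in the set furnished by (11) with probability at least $\frac18e^{-C(n_0a)^3/g}\ge e^{-Cg^2}$. There are at most $Cs/g$ such blocks, so $J_\beta(s)\le Cgs$. The range $1+g\le s<Kg$ follows because $J_\beta$ is increasing. The upper bound in (3) is proved.

This argument also applies to the Hermitian ensemble of [11,12], in which the block matrices $\sigma_nX(1)$ are added to independent, identically distributed site energies with a density. There $\cot(x/2)$ is replaced by $2/x$, and (10)–(13) are unchanged. Only (9) needs a substitute. By the weak $L^1$ bound for the Hilbert transform, the set of energies $E_0$ with $|m(E_0+ia)|>A$ has measure at most $C/A$, for any spectrum. By Fubini's theorem, $|m(E_0+ia)|\le A$ then has probability at least $3/4$ for all $E_0$ outside a set of measure $4C/A$. For these energies, $[E_0-a,E_0+a]$ is empty with probability at least $e^{-C'Na}$ whenever $C'/N\le a\le1$, with $C'$ depending only on $g$ and $A$.

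The next step is the lower bound on $J_\beta$. For bounded $g$ it is (7), so let $g$ be large and $g\le s\le N/\pi$. Put
$$\varepsilon=\frac a{20},\qquad \eta_n=\varepsilon+\frac{\tau_n}{20},\qquad y_n=n\eta_n\ge\frac g{40},\qquad \vartheta_n=\frac{g}{40y_n}\le1,$$
so that $\eta_{n/2}=(1+\vartheta_n)\eta_n$. We measure the deviation of a block $B$ from a flat density, at the end of its stage, by
$$\varphi_B=\sup_{{\rm Im}\,z\ge\eta_n}\Big(|u(z)|-\frac{|z|}{\sqrt g\,\eta_n}\Big)_+ .$$

A gap forces $\varphi\ge1/4$ for the whole system. Indeed $a/20\le\eta_N\le a/10$, so $\varphi<1/4$ would imply $|u|<1/2$ at both $i\eta_N$ and $ia$. But if $[-a,a]$ is empty, (8) gives ${\rm Im}\,m(i\eta_N)\le3(\eta_N/a)\,{\rm Im}\,m(ia)\le0.45$, a contradiction. We therefore need a large deviation bound on $\varphi$.

We first control the noise during one stage, conditionally on its initial state. Follow a characteristic $w_t$ from a point $w$ with ${\rm Im}\,w\ge\eta$, until $t=1$ or ${\rm Im}\,w_t=\eta/2$. Since $d\,{\rm Im}\,w_t=-\tau\,{\rm Im}\,m\,dt$, Eqs. (8) and (10) bound the quadratic variation and the total drift of $m_t(w_t)$ by
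$$\int\frac{4\sigma^2\,{\rm Im}\,m}{n({\rm Im}\,w_t)^3}\,dt\le\frac{16}{y^2},\qquad\int\frac{\sigma^2\,{\rm Im}\,m}{({\rm Im}\,w_t)^2}\,dt\le\frac4y .$$
So $Z(w)=\sup_t|m_t(w_t)-m_0(w)|$ satisfies $\Pr(yZ>x)\le Ce^{-cx^2}$.

Choose a net in ${\rm Im}\,w\ge\eta$ such that every point $z_0$ of this half-plane is within $c\eta/(y^2\rho)$ of a net point, where $\rho=|z_0|/\eta$. At most $Cy^4\rho^4$ net points are needed within radius $\rho\eta$. By a union bound over the net,
$$\zeta_B=2\sup_w\Big(Z(w)-C\,\frac{\ln y+|w|/\eta}{y}\Big)_+$$
has the same type of tail. Hence, conditionally on the initial state,
$$\langle e^{\lambda\zeta_B}\rangle\le\exp(C\lambda/y+C\lambda^2/y^2),\qquad\lambda\ge0 .\tag{14}$$

Let $z_t$ be any characteristic with ${\rm Im}\,z_1\ge\eta$, and let $w$ be the net point next to $z_0$. The Schwarz-Pick inequality reads
$$\frac{|m(z)-m(w)|^2}{|z-w|^2}\le\frac{{\rm Im}\,m(z)\,{\rm Im}\,m(w)}{{\rm Im}\,z\,{\rm Im}\,w}.$$
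With Gronwall's lemma it gives
$$|z_t-w_t|\le|z_0-w|\Big(\frac{{\rm Im}\,z_0\,{\rm Im}\,w}{{\rm Im}\,z_t\,{\rm Im}\,w_t}\Big)^{1/2}\le\frac{\eta}{y^2}.$$
Thus $w_t$ survives until $t=1$, and $|m_t(z_t)-m_t(w_t)|\le Cy^{-2}\,{\rm Im}\,m_t(w_t)$. Since $w_t$ descends by less than ${\rm Im}\,w$, we also have ${\rm Im}\,m_t(w_t)\le{\rm Im}\,w/\tau+2Z(w)\le C\rho y+2Z(w)$. Therefore all these characteristics obey
$$\sup_t|m_t(z_t)-m_0(z_0)|\le\Delta:=\zeta_B+C\,\frac{\ln y+|z_0|/\eta}{y}.\tag{15}$$

We can now relate $\varphi_B$ to the mean $\bar\varphi$ of its values on the two halves of $B$. Given $z$ with ${\rm Im}\,z\ge\eta$, run the characteristic backwards from $z_1=z$. Put $u_0=|m_0(z_0)-i|$ and $\eta'=(1+\vartheta)\eta$. Since $m_0$ is the mean of the functions of the two halves, $|m_0(z')-i|\le\bar\varphi+|z'|/(\sqrt g\,\eta')$ for ${\rm Im}\,z'\ge\eta'$.

If ${\rm Im}\,z_0\ge\eta'$ this applies at $z_0$. Otherwise the characteristic has descended by less than $\tau/20$, so ${\rm Im}\,m_0(z_0)\le1/20+\Delta$. Since $1\le u_0+{\rm Im}\,m_0(z_0)$, this implies ${\rm Im}\,m_0(z_0)\le u_0/19+2\Delta$. Raising $z_0$ to height $\eta'$ changes $m_0$ by at most $\vartheta\,{\rm Im}\,m_0(z_0)$, because $|m'|\le{\rm Im}\,m/{\rm Im}\,z$ and this ratio decreases upwards. In both cases
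$$(1-\vartheta/19)\,u_0\le\bar\varphi+\frac{|z_0|+\tau}{\sqrt g\,\eta'}+2\Delta .$$

Let $\Gamma=u_0+\Delta$. By (15), $|u(z)|\le\Gamma$ at the end of the stage and $|z_0|\le|z|+\tau(1+\Gamma)$. We insert these bounds and use $1/y=40\vartheta/g$, $\tau/\eta=20\vartheta$ and $\eta/\eta'\le1-\vartheta/2$. For large $g$ the result is
$$(1-\vartheta/17)\,\Gamma\le\bar\varphi+(1-\vartheta/4)\frac{|z|}{\sqrt g\,\eta}+3\zeta_B+Cy^{-1/2}.$$
It follows that
$$\varphi_B\le(1+\vartheta_n/16)\,\bar\varphi+4\zeta_B+Cy_n^{-1/2}.\tag{16}$$

Define $n_*\le N$ by $g/20<n_*\varepsilon\le g/10$. Let $n_1$ be the largest power of two not exceeding $n_*/g^2$, or $1$ if there is none. The products $\Lambda_n=\prod_{n'>n}(1+\vartheta_{n'}/16)$ are at most $C$ for $n\ge n_*$. For $n_1\le n<n_*$ they are at most $C(n_*/n)^{1/10}\le Cg^{1/5}$. Iterating (16) from $N$ down to $n_1$ gives
$$\varphi\le\Lambda_{n_1}\frac{n_1}N\sum_{|B|=n_1}\varphi_B+\sum_{n>n_1}\Lambda_n\frac{4n}N\sum_{|B|=n}\zeta_B+Cg^{-3/10}.\tag{17}$$

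The variables in the first sum are independent. If $n_1=1$ they are at most $Ce^{-g/40}$. Otherwise cover the half-plane ${\rm Im}\,z\ge\eta_{n_1}$ by discs of radius $\eta_{n_1}/4$, at most $C\rho^2$ of which lie within radius $\rho\eta_{n_1}$. By (9) and Cauchy's formula, the supremum of $\sqrt g\,|u|$ on each disc has an exponential tail. Summing over the discs gives $\Pr(\sqrt g\,\varphi_B>x)\le Ce^{-cx}$, so that $\langle e^{\mu\varphi_B}\rangle\le e^{C\mu/\sqrt g}$ for $0\le\mu\le c\sqrt g$. For $0\le\lambda\le gs$ this applies to $\mu=\lambda\Lambda_{n_1}n_1/N\le Cg^{1/5}$.

For the second sum in (17) we apply (14) stage by stage, and use
$$\sum_{n>n_1}\frac{\Lambda_n^2\,n}{Ny_n^2}\le\frac{Cn_*}{Ng^2}\le\frac C{gs}.$$
Altogether $\ln\langle e^{\lambda\varphi}\rangle\le C\lambda g^{-3/10}+C\lambda^2/gs$. The choice $\lambda=cgs$ gives $\Pr(\varphi\ge1/4)\le e^{-cgs}$, which completes (3).

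To pass to the spacings, note that $E$ is convex and $\int_s^\infty P=-E'(s)$. This quantity lies between $[E(s)-E(Ms)]/Ms$ and $2E(s/2)/s$. By (3) there is an absolute $M$ with $E(Ms)\le E(s)/2$, and (A) follows.

We now compare the symmetry classes. Rates proportional to $\beta$ are known for a single Dyson Brownian motion on the macroscopic scale and for Wigner-Dyson gaps [19]. Here we need a comparison that is uniform in the number of blocks. We claim that for any two classes, for $N\ge g\ge16$ and $N/g\le\ell<s\le N/\pi$,
$$\sqrt{J_{\beta'}(s-\ell)/\beta'}\le\sqrt{J_\beta(s)/\beta}+CN/\sqrt\ell .\tag{18}$$
The idea is to steer the $\beta'$ spectrum so that it stays within $\delta=\pi\ell/N$ of a $\beta$ spectrum conditioned on the gap.

We use two standard facts [20]. First, under a law of relative entropy $H$ the Brownian motions become $db=d\tilde b+v\,dt$, with $\tilde b$ Brownian, $v$ adapted and $\frac12\langle\int|v|^2\rangle\le H$. Second, adding an adapted drift $v'$ produces a law of relative entropy at most $\frac12\langle\int|v'|^2\rangle$. An event that is certain under a law of relative entropy $H$ had probability at least $e^{-H}$ originally. Integrals run over all the stages concerned.

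Condition the $\beta$ ensemble $\theta$ on the gap, so that $H=J_\beta(s)$. Choose a stage $n_2$ with $\frac12\sqrt{g/\delta}<n_2\le\sqrt{g/\delta}$. Up to the start of this stage, let $\theta'$ be an independent, unconditioned $\beta'$ ensemble. In each block label both spectra in increasing order in $[0,2\pi)$. Let $r(t)$ decrease linearly from $4\pi$ to $\delta$ during stage $n_2$, and equal $\delta$ afterwards. Put
$$x_i=(\theta'_i-\theta_i)/r,\qquad V(x)=-\ln\cos(\pi x/2).$$
From then on drive $\theta'$ by $\tilde b$, and add to its Eq. (2) the drift
$$\sigma\sqrt{2/\beta}\,v_i+w_i,\qquad w_i=\dot r\,x_i-\sigma^2V'(x_i)/r .$$

Subtracting the two equations, as in the coupling of [21], removes $v$:
$$dx_i=\frac{\gamma\sigma}{r}\,d\tilde b_i-\sum_ja_{ij}(x_i-x_j)\,dt-\frac{\sigma^2}{r^2}V'(x_i)\,dt .$$
Here $\gamma=\sqrt{2/\beta'}-\sqrt{2/\beta}$, so $\gamma^2\le1/2$. Also $a_{ij}=a_{ji}\ge0$, because the cotangent is decreasing and both spectra are in the same order. As $V$ is convex, the interaction can only lower $\sum_iV(x_i)$. Using $V''=\pi^2/4+V'^2$, the drift of this sum is at most
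$$\frac{\sigma^2}{r^2}\sum_i\Big[1-\frac34V'(x_i)^2\Big].$$

When two blocks merge, lift both spectra periodically to the real line and choose the periodic matching that minimises $\sum_iV(x_i)$. The sum does not increase, since the old matching is a candidate. The new matching preserves order, since undoing an inversion would lower the sum by strict convexity. Initially $|x_i|<1/2$, and so
$$\Big\langle\int\frac{\sigma^2}{r^2}\sum_iV'(x_i)^2\,dt\Big\rangle\le CN+\frac{CNg}{n_2^2\delta^2}.\tag{19}$$

These computations are first made up to the time when $\sum_iV(x_i)$ or $\int|v|^2$ reaches a large threshold. Until then Girsanov's theorem excludes collisions in $\theta'$. The same drift estimate bounds $\langle\sum_iV(x_i)\rangle$ at that time, independently of the threshold. Letting the threshold grow proves (19) and shows that $|x_i|<1$ at all times, almost surely. Consequently $\theta'$ ends with no level in $[-a+\delta,a-\delta]$.

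The Brownian motions of $\theta'$ have received the drift $\sqrt{\beta'/\beta}\,v+\sqrt{\beta'/2}\,w/\sigma$. By (19),
$$\Big\langle\int\frac{|w|^2}{\sigma^2}\,dt\Big\rangle\le C\Big(\frac{Nn_2^2}g+N+\frac{Ng}{n_2^2\delta^2}\Big)\le\frac{CN}\delta .$$
The entropy bound and the triangle inequality in $L^2$ now give (18).

For $\omega\le1/2$, apply (18) at each $s'\in[s,2s]$ with $\ell=\omega s'\ge N/g$. Its last term is at most $C\omega\sqrt{gs}$, so (3) gives
$$J_{\beta'}((1-\omega)s')/\beta'\le J_\beta(s')/\beta+C\omega gs .$$
Integrating against $ds'/s'^2$ and using (3) at the ends of the interval yields $\kappa_{\beta'}/\beta'\le\kappa_\beta/\beta+C\omega g$. Since $\kappa_\beta\ge cg$ and the classes can be exchanged, (B) follows. For $\omega>1/2$ it is already contained in (A).

We turn finally to the spectral rigidity. For band matrices the law $\chi\propto1/\beta g$ is known from the $\sigma$ model [1,10]. In the present ensemble it follows from (10).

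Evaluate $u$ during stage $n$ at $z=i[h_n+\tau_n(1-t)]$. These paths join, since $h_{n/2}=h_n+\tau_n$, and they end at $i\eta$. Along them the increment of $u$ in a block is $M_B+R_B$, where $M_B$ is the stochastic integral in (10) and
$$R_B=\int_0^1\Big[\tau uu'+\sigma^2\Big(\frac1\beta-\frac12\Big)u''\Big]dt .$$
For the whole system, therefore,
$$u(i\eta)=\sum_n\frac nN\sum_{|B|=n}(M_B+R_B)+u_{\rm in},\tag{20}$$
where the contribution of the single sites obeys $\|u_{\rm in}\|_4\le CN^{-1/2}e^{-c(g+\eta)}$.

Every block is rotation invariant in law, and $u$ contains only positive powers of $e^{iz}$. Hence $\langle R_B\rangle=0$. Blocks of equal size are independent, so their average gains a factor $C\sqrt{n/N}$ in $L^2$ and $L^4$. Now write $y=nh_n\ge c(n\eta+g)$. Equations (8) and (9), Cauchy's formula and Burkholder's inequality give
$$\|M_B\|_4\le C\sqrt{g/y^3},\qquad\|R_B\|_4\le Cg/y^2 .$$
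The sum over $n$ is dominated by $n\sim g/\eta$, and $\|u(i\eta)\|_4\le C(gN\eta)^{-1/2}$.

The same argument applies to a block of any size $n$, at any time, at any height $h\ge g/8n$. It improves (9) to $\|u\|_4\le C(gnh)^{-1/2}$. Inserting this into $R_B$ gives $\|R_B\|_2\le C/y^2$. The terms $R_B$ and $u_{\rm in}$ thus contribute at most $Cg^{-1}(gN\eta)^{-1/2}$ to the $L^2$ norm of (20).

The $M_B$ are orthogonal, and their variances can be computed exactly because the mean density is flat. At height $h$ the average of $|k'|^2$ over the circle is $\cosh h/\sinh^3h$. The martingale part of (20) therefore has mean square modulus
$$\frac{4}{\beta gN}\sum_n\tau_n\Big[\frac1{\sinh^2h_n}-\frac1{\sinh^2(h_n+\tau_n)}\Big].$$
For independent phases $\langle|u|^2\rangle=4/[N(e^{2\eta}-1)]$. In both ensembles the variance of ${\rm Im}\,m$ is $\frac12\langle|u|^2\rangle$. Finally, the $n$th term of $\Xi$ is at most $C\min(\tau_n^2/\eta^2,\eta/\tau_n)$, and the term with $\eta/2\le\tau_n<\eta$ is at least $c$. This proves (C).

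In conclusion, the critical spacing distribution of the ensemble (1) has an exponential tail in all three classes and at every coupling. For large $g$, statements (A) and (C) give $c\le\kappa_\beta\chi_\beta\le C$ at every size, which is the relation of [5] up to constants. When $\omega$ is small, (B) and (C) give
$$\kappa_1:\kappa_2:\kappa_4\simeq1:2:4,\qquad\chi_1:\chi_2:\chi_4\simeq1:\tfrac12:\tfrac14,\qquad\kappa_\beta\chi_\beta=\kappa_1\chi_1\,[1+O(\omega)].$$
At equal coupling, criticality therefore does not remove the symmetry from either of the two spectral quantities compared in [3]. It cancels in their product.

The scope of this last comparison is narrower than that of (A) and (C). It requires $s\gg N/\sqrt g$. This includes $g\to\infty$ with $N\sim g^{4/3}$ and any fixed $s/g>1$, where the gap is a vanishing fraction of the spectrum and the number of contributing stages diverges. It does not include $N\to\infty$ at fixed $s$ and $g$. In that limit we have the two-sided bounds on $\kappa$ and $\kappa\chi$, and the exact ratio of the three rates remains open.

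---

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[3] E. Hofstetter, Phys. Rev. B **57**, 12763 (1998).

[4] K. Slevin and T. Ohtsuki, New J. Phys. **16**, 015012 (2014); J. Phys. Soc. Jpn. **85**, 104712 (2016); Y. Asada, K. Slevin and T. Ohtsuki, J. Phys. Soc. Jpn. **74** Suppl., 238 (2005).

[5] B. L. Altshuler, I. Kh. Zharekeshev, S. A. Kotochigova and B. I. Shklovskii, Sov. Phys. JETP **67**, 625 (1988).

[6] A. G. Aronov, V. E. Kravtsov and I. V. Lerner, JETP Lett. **59**, 39 (1994).

[7] I. Kh. Zharekeshev and B. Kramer, Phys. Rev. Lett. **79**, 717 (1997).

[8] S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999), and references therein.

[9] K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993); M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994); E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **59**, R1315 (1999).

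[10] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[11] Y. V. Fyodorov, A. Ossipov and A. Rodriguez, J. Stat. Mech. (2009) L12001.

[12] P. von Soosten and S. Warzel, arXiv:1705.04165; Electron. J. Probab. **23**, no. 70 (2018).

[13] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).

[14] E. Cépa and D. Lépingle, ESAIM Probab. Stat. **5**, 203 (2001).

[15] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[16] S. Ghosh and L. Goldstein, Probab. Theory Relat. Fields **149**, 271 (2011).

[17] J. Huang and B. Landon, Probab. Theory Relat. Fields **175**, 209 (2019); P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).

[18] F.-Y. Wang, Probab. Theory Relat. Fields **109**, 417 (1997); M. Arnaudon, A. Thalmaier and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).

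[19] A. Guionnet and O. Zeitouni, J. Funct. Anal. **188**, 461 (2002); B. Valkó and B. Virág, Ann. Probab. **38**, 1263 (2010).

[20] H. Föllmer, in *Stochastic Differential Systems*, Lecture Notes in Control and Information Sciences **69** (Springer, Berlin, 1985), p. 156; J. Lehec, Ann. Inst. H. Poincaré Probab. Stat. **49**, 885 (2013).

[21] P. Bourgade, L. Erdős, H.-T. Yau and J. Yin, Commun. Pure Appl. Math. **69**, 1815 (2016).
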